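\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ind}{\operatorname{ind}}

\title{Tamed capacities as tropical polynomials via Dickson's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In \cite{LN}, Li and Ning proved that each tamed capacity of $\CC\PP^2\#n\overline{\CC\PP}^2$ is a tropical polynomial over the reduced $c_1$-positive symplectic cone, and over the whole symplectic $K_0$-cone when $n\leq 8$. We give a short proof of this theorem, in which Dickson's lemma replaces their analysis of minimal classes. The argument works over every rational polyhedral subcone of the closed forward cone. As an application, we show that the capacities are continuous under small blowups without assuming $c_1$-positivity, which answers a question in \cite{LN}.
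\end{abstract}

\tableofcontents

\section{Introduction}

For a closed symplectic $4$-manifold $(X,\omega)$ with canonical class $K$, a tamed almost complex structure $J$ and an integer $k\geq 1$, Li and Ning \cite{LN} define the {\bf $k$-th tamed capacity}, an almost complex version of Wormleighton's algebraic capacity \cite{W}. When $b_2^+(X)=1$, it reads\footnote{The definition in \cite{LN} also asks that $A$ be dual to a $J$-invariant class. For tamed $J$ and $b_2^+=1$, every class is $J$-invariant by \cite[corollary 3.4]{DLZ}.}
$$f_k(X,\omega,J):=\inf\{\omega(A)\,|\,A\in H_2(X;\ZZ)\text{ is }J\text{-nef},\ \ind(A)\geq 2k\},$$
where $\ind(A):=A^2-K\cdot A$.

Throughout, $X=\CC\PP^2\#n\overline{\CC\PP}^2$ with standard basis $\{H,E_1,\dots,E_n\}$, and we identify homology with cohomology by Poincar\'e duality. As in \cite{LN}, symplectic forms on $X$ are taken to have canonical class $K_0=-3H+E_1+\cdots+E_n$. Their classes form the {\bf symplectic $K_0$-cone} $\mathcal{C}_{K_0}$. The reduced $c_1$-positive cone $\mathcal{P}^{c_1>0}$ is recalled in section \ref{section:cones}. We fix $k$ and put
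$$U:=\{A\in H_2(X;\ZZ)\,|\,A\cdot H>0,\ \ind(A)\geq 2k\}.$$
This is the set called $U_5$ in \cite{LN}. It is non-empty, since it contains $kH$. Our purpose is to give a simple proof of the main theorem of \cite{LN} (theorems 1.5 and 4.3 there).

\begin{theorem}[=Theorem \ref{thm:main}]
Over $\mathcal{P}^{c_1>0}$, the capacity $f_k$ is a {\bf tropical polynomial}: it equals $\min\{\omega(A_1),\dots,\omega(A_m)\}$ for a fixed finite list $A_1,\dots,A_m\in U$. When $n\leq 8$, the same is true over $\mathcal{C}_{K_0}$.
\end{theorem}

The proof in \cite{LN} first identifies $f_k$ with the infimum of $\omega$ over $U$. It then orders $U$ by area and bounds the coefficients of the minimal classes. This second step uses the list of vertices of the $c_1$-positive polytope and a chain of estimates adapted to them.

Our observation is that the shape of the polytope does not matter. A rational polyhedral cone has finitely many integral generators. If they lie in the closed forward cone, their pairings with the classes of $U$ are integers bounded from below. So, up to a translation, the ordering by area is pulled back from the coordinatewise ordering of $\ZZ_{\geq 0}^r$. By Dickson's lemma \cite{D}, any subset of $\ZZ_{\geq0}^r$ has finitely many minimal elements. This gives a more general statement.

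\begin{prop}[=Proposition \ref{prop:finite}]
The function $x\mapsto\inf_{A\in U}x\cdot A$ is a tropical polynomial over every rational polyhedral cone contained in $\{x^2\geq 0,\ x\cdot H\geq 0\}$.
\end{prop}

Dickson's lemma is a familiar source of finiteness for piecewise linear functions. The closest use we know of is by Kedlaya \cite[section 2.4]{K}; see section \ref{section:comparison}.

No result of \cite{LN} is assumed. Sections \ref{section:SW} and \ref{section:homological} reprove the reduction to $U$ from standard facts about Seiberg--Witten invariants and $J$-holomorphic curves. The ideas in those two sections come from \cite{LN,CW}, and we have only shortened the route. The new argument is in section \ref{section:tropical}.

\section{Curves from $SW$ when $b_2^+=1$}\label{section:SW}

Let $J$ be tamed by $\omega$. A class is {\bf $J$-effective} if it is a non-empty sum $\sum m_i[C_i]$, where the $C_i$ are distinct irreducible $J$-holomorphic curves and the $m_i$ are positive integers. Such a class has positive $\omega$-area. A class is {\bf $J$-nef} if it pairs non-negatively with all $J$-effective classes. We use positivity of intersection and the adjunction inequality \cite{M,MW}: for distinct irreducible curves $C,C'$,
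$$[C]\cdot[C']\geq 0,\qquad [C]^2+K_0\cdot[C]\geq -2.$$

Let $SW_\omega(A)$ be the Seiberg--Witten invariant of the spin$^c$ structure with first Chern class $2A-K_0$, computed in Taubes' chamber. We need three standard facts. See \cite[section 2.4]{Z} for an account covering all tamed $J$.
\begin{enumerate}
\item[(a)] (Taubes, Li--Liu \cite{T1,T2,LL2}.) $SW_\omega(0)\neq 0$. If $A\neq 0$ and $SW_\omega(A)\neq 0$, then $A$ is $J$-effective for every $\omega$-tamed $J$.
\item[(b)] (Wall crossing \cite{LL1}.) If $\ind(A)\geq 0$, then $SW_\omega(A)$ and $SW_\omega(K_0-A)$ are not both zero.
\item[(c)] (Chambers and conjugation \cite[chapter 6]{Mo}.) Let $\omega,\omega_0$ be two symplectic forms with canonical class $K_0$. If their classes lie in the same component of $\{x^2>0\}$, then $SW_\omega(A)=\pm SW_{\omega_0}(A)$ for all $A$. Otherwise $SW_\omega(A)=\pm SW_{\omega_0}(K_0-A)$ for all $A$.
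\end{enumerate}

The following consequence is well known; compare \cite[lemma 2.2]{LN}.

\begin{lemma}\label{lem:effective}
A non-zero class $A$ with $A\cdot H\geq 0$ and $\ind(A)\geq 0$ is $J$-effective for every tamed pair $(\omega,J)$.
\end{lemma}

\begin{proof}
Let $\omega_0$ be a K\"ahler form on the complex blowup of $\CC\PP^2$ at $n$ distinct points. There $H$ is nef, so (a) gives $SW_{\omega_0}(B)=0$ whenever $B\cdot H<0$. In particular $SW_{\omega_0}(K_0)=0$. Since $SW_\omega(0)\neq 0$, we are in the first case of (c). Hence $SW_\omega(K_0-A)=\pm SW_{\omega_0}(K_0-A)=0$, because $(K_0-A)\cdot H<0$. Now apply (b) and then (a).
\end{proof}

\section{A homological definition of tamed capacities}\label{section:homological}

For $A=aH-\sum b_iE_i$, we have
\begin{equation}\label{eq:index}
\ind(A)=a(a+3)-\sum_{i=1}^n b_i(b_i+1).
\end{equation}
For $x\in H^2(X;\RR)$, set $F_k(x):=\inf_{A\in U}x\cdot A$. The next statement is contained in \cite[proposition 3.11]{LN}, and the idea of removing components is the one used there and in \cite{CW}.

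\begin{prop}\label{prop:homological}
For every tamed pair $(\omega,J)$, $f_k(X,\omega,J)=F_k([\omega])$.
\end{prop}

\begin{proof}
Let $A$ be $J$-nef with $\ind(A)\geq 2k$. Since $H$ is $J$-effective by lemma \ref{lem:effective}, we have $A\cdot H\geq 0$. Equality would give $\ind(A)\leq 0$ by \eqref{eq:index}. So $A\in U$, which proves $f_k\geq F_k([\omega])$.

Conversely, let $A\in U$ and write $A=\sum m_i[C_i]$ by lemma \ref{lem:effective}. Among the integral combinations $B=\sum l_i[C_i]$ with $0\leq l_i\leq m_i$ and $\ind(B)\geq 2k$, choose one with $\sum l_i$ least. Suppose $B\cdot[C]\leq -1$ for an irreducible curve $C$. By positivity of intersection, $C=C_i$ for some $i$ with $l_i>0$. By adjunction,
$$\ind(B-[C])=\ind(B)+\big([C]^2+K_0\cdot[C]\big)-2B\cdot[C]\geq \ind(B),$$
contrary to the choice of $B$. Thus $B$ is $J$-nef, and $f_k\leq\omega(B)\leq\omega(A)$.
\end{proof}

From now on we write $f_k(X,[\omega])$ for the capacity.

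\section{Tropical property}\label{section:tropical}

\subsection{The cones}\label{section:cones}

We write $x=(x_0,\dots,x_n)$ for $x_0H-\sum x_iE_i$, with the convention that $x_i=0$ for $i>n$. The {\bf reduced cone} $\mathcal{P}$ is given by
$$x_1\geq\cdots\geq x_n>0,\qquad x_0\geq x_1+x_2+x_3,\qquad x_0>x_1+x_2,\qquad x^2>0.$$
The {\bf $c_1$-positive cone} $\mathcal{P}^{c_1>0}$ is the part of $\mathcal{P}$ where $3x_0>\sum_{i=1}^nx_i$. It is contained in
$$Q:=\Big\{x\ \Big|\ x_1\geq\cdots\geq x_n\geq 0,\ \ x_0\geq x_1+x_2+x_3,\ \ 3x_0\geq\sum_{i=1}^n x_i\Big\}.$$
The {\bf closed forward cone} is $L:=\{x\,|\,x_0\geq 0,\ \sum_{i=1}^nx_i^2\leq x_0^2\}$.

A cone is {\bf rational polyhedral} if it consists of the non-negative combinations of finitely many integral vectors. By the Minkowski--Weyl theorem \cite[section 7.2]{S}, any cone defined by finitely many non-strict linear inequalities with integer coefficients is of this kind.

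\begin{lemma}\label{lem:Q}
$Q$ is a rational polyhedral cone contained in $L$.
\end{lemma}

\begin{proof}
The first claim is the Minkowski--Weyl theorem. For $x\in Q$ we have $0\leq x_i\leq x_0$, and $x_i(x_i-x_3)\leq 0$ when $i\geq 3$. Therefore
\begin{align*}
\sum_{i=1}^n x_i^2&=\sum_{i=1}^n x_i(x_i-x_3)+x_3\sum_{i=1}^n x_i\\
&\leq x_0(x_1-x_3)+x_0(x_2-x_3)+3x_0x_3=x_0(x_1+x_2+x_3)\leq x_0^2.\qedhere
\end{align*}
\end{proof}

\subsection{Finiteness}

We can now state the theorem of Li and Ning in full.

\begin{theorem}\label{thm:main}
There exist $A_1,\dots,A_m\in U$ such that
$$f_k(X,[\omega])=\min\{\omega(A_1),\dots,\omega(A_m)\}$$
for all $[\omega]\in\mathcal{P}^{c_1>0}$. When $n\leq 8$, they can be chosen so that this holds for all $[\omega]\in\mathcal{C}_{K_0}$.
\end{theorem}

All of the finiteness comes from the following proposition.

\begin{prop}\label{prop:finite}
For every rational polyhedral cone $\sigma\subseteq L$, there is a finite set $S\subset U$ such that $F_k(x)=\min_{A\in S}x\cdot A$ for all $x\in\sigma$.
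\end{prop}

\begin{proof}
First, each $x\in L$ is bounded from below on $U$. Indeed, for $A=aH-\sum b_iE_i\in U$, completing the squares in \eqref{eq:index} gives
$$\sum_{i=1}^n(b_i+\tfrac12)^2\leq(a+\tfrac32)^2+\tfrac n4.$$
So the Euclidean norm of $b=(b_1,\dots,b_n)$ satisfies $|b|\leq a+\frac32+\sqrt n$. By the Cauchy--Schwarz inequality,
$$x\cdot A\geq x_0(a-|b|)\geq-(\tfrac32+\sqrt n)\,x_0.$$

Now let $v_1,\dots,v_r$ be integral generators of $\sigma$. Write $B\preceq A$ if $v_s\cdot B\leq v_s\cdot A$ for all $s$; then $x\cdot B\leq x\cdot A$ for all $x\in\sigma$. It suffices to find a finite set $S\subset U$ such that every $A\in U$ satisfies $B\preceq A$ for some $B\in S$. This is Dickson's lemma, whose proof we recall.

If there is no such $S$, we can successively choose $A_1,A_2,\ldots\in U$ with $A_i\not\preceq A_j$ for all $i<j$. For each $s$, the sequence $(v_s\cdot A_j)_j$ consists of integers and is bounded from below. Any such sequence has an infinite non-decreasing subsequence, since it either takes some value infinitely often or tends to $+\infty$. Passing to a subsequence $r$ times, once for each $s$, we find $i<j$ with $A_i\preceq A_j$. This is a contradiction.
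\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}]
By proposition \ref{prop:homological}, we may replace $f_k$ by $F_k$. Since $\mathcal{P}^{c_1>0}\subset Q$, the first statement follows from lemma \ref{lem:Q} and proposition \ref{prop:finite}.

For $n\leq 8$, we cover $\mathcal{C}_{K_0}$ by finitely many copies of $Q$, using the classical Cremona reduction. Let $W$ be the group generated by the permutations of the $E_i$ and, if $n\geq 3$, the reflection along $H-E_1-E_2-E_3$. These lattice isometries fix $K_0$ and are induced by diffeomorphisms (\cite{Wa}; see also \cite[section 2]{KK}), so $W$ preserves $\mathcal{C}_{K_0}$. As $K_0^2=9-n>0$, the lattice $K_0^\perp$ is negative definite, and so $W$ is finite. It also preserves $L$, since it fixes the interior point $-K_0$.

Given $x\in\mathcal{C}_{K_0}$, choose $y\in Wx$ with $y_0$ least and $y_1\geq\cdots\geq y_n$. Lemma \ref{lem:effective} applied to the $E_i$ shows that $y_1,\dots,y_n>0$. Moreover $y_0\geq y_1+y_2+y_3$. For $n\geq 3$, this is because the reflection changes $y_0$ to $2y_0-y_1-y_2-y_3$; for $n\leq 2$, it is lemma \ref{lem:effective} applied to $H-\sum E_i$. Summing the $y_i$ in groups of three gives $\sum_{i=1}^n y_i\leq 3y_0$, so $y\in Q$.

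Thus the finitely many rational polyhedral cones $gQ\subseteq L$, $g\in W$, cover $\mathcal{C}_{K_0}$. Apply proposition \ref{prop:finite} to each of them and take the union of the resulting finite subsets of $U$.
\end{proof}

\begin{rmk}
The $c_1$-positive condition is used only to keep $Q$ inside $L$. When $n\geq 10$, omitting the last inequality in the definition of $Q$ admits the class $-K_0$, which has negative square.
\end{rmk}

The following corollary is proved for $c_1$-positive forms in \cite[corollary 4.11]{LN}. The last question in section 4.3 of that paper asks whether the assumption can be dropped.

\begin{corollary}
Let $[\omega]\in\mathcal{C}_{K_0}$, and let $\omega_\varepsilon$ be a symplectic blowup of $\omega$ of small size $\varepsilon$. Then
$$\lim_{\varepsilon\to 0}f_k(X\#\overline{\CC\PP}^2,[\omega_\varepsilon])=f_k(X,[\omega]).$$
\end{corollary}

\begin{proof}
Use primes for objects attached to $X\#\overline{\CC\PP}^2$, and put $x=[\omega]$, so that $[\omega_\varepsilon]=(x,\varepsilon)$. Since $x^2>0$ and $x_0>0$, the point $(x,0)$ has a rational polyhedral conical neighborhood inside $L'$. By proposition \ref{prop:finite}, $F_k'$ is continuous at $(x,0)$. We have $U\subset U'$, and deleting the last coordinate maps $U'$ into $U$ by \eqref{eq:index}. Hence $F_k'(x,0)=F_k(x)$, and proposition \ref{prop:homological} finishes the proof.
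\end{proof}

\subsection{Comparison with earlier arguments}\label{section:comparison}

Ordering $U$ by area, and comparing classes at the vertices of the polytope, are ideas from \cite{LN}. There, finiteness is established in lemmas 4.5--4.7 and proposition 4.8. One shows that descending chains stabilize and that minimal classes are reduced. One then compares large classes with $kH-kE_1$ at each type of vertex, and bounds the remaining classes after a change of basis. Proposition \ref{prop:finite} replaces all four steps, and needs to know nothing about the vertices except that they are rational points of $L$. In exchange, it gives no bound on $m$, whereas the estimates of \cite{LN} could be made explicit.

In the algebraic setting, \cite[proposition 3.1]{W} gives local finiteness over the open big cone. This does not control a neighborhood of a ray of square zero on its boundary, such as that of $H-E_1$. Such rays occur in $Q$, and the proof of proposition \ref{prop:finite} treats them like any other generator.

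Finally, Kedlaya \cite[theorem 2.4.2]{K} shows that a continuous convex function on a rational polytope is a finite maximum of integral affine functions if its value at each rational point $t$ lies in $\ZZ+\sum\ZZ t_i$. His proof combines an induction on the dimension with a well-partial-ordering argument at each vertex \cite[lemma 2.4.1]{K}, which is the same mechanism as ours. We do not need his theorem, or continuity up to the boundary, because $F_k$ is already presented as an infimum of integral linear functions.

\end{document}
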